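\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The threshold for adaptive continuous measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $n$ adaptive continuous measurements, the unit ball of $\R^m$ can be learned to any precision if $m\le2^{n-1}$, and Ullrich's Borsuk-Ulam theorem shows that nothing can be learned if $m\ge2^n$. We prove that the transition takes place at the lower end of this range. For the Euclidean ball, the minimal error tends to $1$ as soon as $(m-2^{n-1})/n\to\infty$. For every norm, it is at least $1/3-o(1)$ from $m=(1+o(1))\,2^{n-1}$ on, and exactly $\lceil\log_2m\rceil+1$ measurements are needed for error $1/m$. We also show that antipodal coincidences are not forced for $m<2^n$, and that for compact operators between Banach spaces, $n$ adaptive measurements are never better than $2^n-1$ nonadaptive ones.
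\end{abstract}

\section{The problem and the results}\label{sec:intro}

Let $B$ be the closed unit ball of a norm $\|\cdot\|$ on $\R^m$; other radii follow by scaling. We work in the model of Krieg, Novak and Ullrich \cite{KNU}. An \emph{adaptive measurement map of length $n$} on a metric space $F$ has the form
\[
N(x)=(y_1,\dots,y_n),\qquad y_i=\lambda_i^{(y_1,\dots,y_{i-1})}(x),
\]
where each $\lambda_i^{(\cdot)}\colon F\to\R$ is continuous and may depend on the earlier values in any way. An \emph{algorithm} on $B$ is a map $\Phi\circ N$ with arbitrary $\Phi\colon\R^n\to\R^m$. We study the minimal error
\[
e_n(B)\;=\;\inf_{\Phi,N}\ \sup_{x\in B}\,\|x-\Phi(N(x))\|\;\le\;1
\]
and the least number $n^*(m,\eps)$ of measurements with which error $\eps$ can be achieved. Throughout, we put
\[
k=2^{n-1}.
\]

By \cite[Thm.~1]{KNU}, $e_n(B)=0$ for $m\le k$. Ullrich \cite[Thm.~1]{U} proved that for $m\ge2k$ every $N$ agrees at two antipodal points of the sphere, so that $e_n(B)=1$. For $k<m<2k$, it is announced in \cite[Rem.~6]{U} that $e_n(B)>0$. The argument, due to Claude~Fable~5 following a suggestion of Dolbeault and Krieg, uses tori; neither the proof nor a value for the error is given there. Our main result bounds the error in this whole range.

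\begin{theorem}[The threshold]\label{thm:main}
Let $n\ge1$ and $m=k+j$ with $j\ge1$. For every norm on $\R^m$,
\begin{enumerate}
\item[(a)] $e_n(B)\ge1/\lceil k/j\rceil$,
\item[(b)] $e_n(B)\ge\frac13-2k\,j^{-3/2}$,
\item[(c)] $e_n(B)\ge1/n$ if $j\ge n$.
\end{enumerate}
For the Euclidean norm,
\begin{enumerate}
\item[(d)] $\displaystyle e_n(B)^2\ge1-\frac{2\ln k}{j}$, and this holds even if the inputs are restricted to the sphere.
\end{enumerate}
\end{theorem}

Part (a) contains the error bound of \cite{U} as the case $j\ge k$, and makes the announced result explicit as the case $j=1$. Parts (b) and (d) shrink the window in which the error rises. Its width was $k$. It is now of order at most $k^{2/3}$ for errors below $1/3$ in any norm, and at most $\log k$ for all errors below $1$ in the Euclidean norm. Together with the algorithm of \cite{KNU}, this closes the gap of one measurement in \cite[Cor.~2]{U} in the following cases.

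\begin{corollary}\label{cor:learn}
Let $m\ge2$ and $0<\eps<1$. Put $n=\lceil\log_2m\rceil$ and $j=m-k$. Then
\[
n^*(m,\eps)\;=\;\lceil\log_2m\rceil+1
\]
holds if $\eps\le1/m$; or if $\eps<1/3$ and $j^{3/2}>6k/(1-3\eps)$; or if the norm is Euclidean and $j>2\ln k/(1-\eps^2)$.
\end{corollary}

For fixed $\eps$, the formula thus holds for all $m\le M$ with $O(M^{2/3})$ exceptions if $\eps<1/3$, and with $O(\log^2M)$ exceptions for Euclidean balls and any $\eps<1$. Some exceptions do occur, and Theorem~\ref{thm:main} cannot come from antipodal pairs.

\begin{proposition}[Limits]\label{prop:upper}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] If $m<2^n$, there is an adaptive measurement map of length $n$ on $\R^m$ with $N(x)\ne N(-x)$ for all $x\ne0$. For the Euclidean norm, $e_n(B)^2\le1-1/m^2$.
\item[(ii)] If $m=k+j$ with $1\le j\le k/2$ and the norm is Euclidean, then $e_n(B)^2\le1-1/(9j)$.
\end{enumerate}
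\end{proposition}

Part (i) gives a negative answer to the question on antipodal coincidences in \cite[Rem.~6]{U}. Part (ii) shows that the term $2\ln k/j$ in (d) is optimal up to the logarithm.

\medskip
The proof of Theorem~\ref{thm:main} first removes the adaptivity, at the price of ambiguity. In outline:
\begin{itemize}
\item An algorithm with $n$ measurements covers the ball by $k$ sets, on each of which one continuous function suffices.
\item If we measure these $k$ functions at once, we learn a list of $k$ candidates, one of which is close to the input.
\item So there is a continuous map $B\to\R^k$ whose fibers are covered by $k$ small balls each.
\item But some fiber is about as large as a ball of dimension $j$, and $k$ small balls cannot cover it.
\end{itemize}
Section~\ref{sec:tubes} carries out the first three steps and Section~\ref{sec:proof} the last one. Section~\ref{sec:banach} treats linear operators, and Section~\ref{sec:origin} records where the ideas come from.

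\section{Tubes and lists}\label{sec:tubes}

In this section, $F$ is a compact metric space and $\mathcal O$ is a nonempty family of open subsets of $F$. A set is \emph{small} if it lies in a member of $\mathcal O$. A closed set $U\subseteq F$ is a \emph{tube} if there is a continuous $t\colon F\to\R$ such that $U\cap t^{-1}(y)$ is small for every $y\in\R$. By Tietze's theorem, it is enough to define $t$ on $U$. Tubes have three properties.
\begin{enumerate}
\item[(T1)] Closed subsets of tubes are tubes.
\item[(T2)] A finite union of disjoint tubes is a tube: add constants to their functions so that the ranges become disjoint.
\item[(T3)] Every tube lies in the interior of a tube.
\end{enumerate}
To see (T3), let $U\neq\varnothing$ be a tube with function $t$, and suppose that $t$ works for none of the sets $U^l=\{x:\dist(x,U)\le1/l\}$. Then there are $y_l$ such that $U^l\cap t^{-1}(y_l)$ is not small. The $y_l$ lie in $t(F)$, so we may assume $y_l\to y$. Take $O\in\mathcal O$ containing $U\cap t^{-1}(y)$, and points $x_l\in U^l\cap t^{-1}(y_l)$ outside $O$. An accumulation point of the $x_l$ lies in $U\cap t^{-1}(y)$ and outside $O$, which is impossible.

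\begin{proposition}\label{prop:tubes}
If an adaptive measurement map of length $n$ on a closed set $A\subseteq F$ has only small fibers, then $A$ is covered by the interiors of $k=2^{n-1}$ tubes.
\end{proposition}

\begin{proof}
By (T3), it suffices to cover $A$ by $k$ tubes. We use induction on $n$. If $n=1$, then $A$ is a tube with function $\lambda_1$.

Let $n\ge2$ and $y\in\R$. On $A\cap\lambda_1^{-1}(y)$, the last $n-1$ measurements form an adaptive measurement map with small fibers. So this set is covered by the interiors of $k/2$ tubes. The rest of $A$, outside these interiors, is compact, and its image under $\lambda_1$ misses $y$. Hence the same tubes cover $\lambda_1^{-1}(J_y)$ for an open interval $J_y\ni y$.

By Lebesgue's number lemma, $\lambda_1(A)$ is covered by consecutive closed intervals $I_1,\dots,I_p$ of positive length, each contained in some $J_y$. By (T1), each slab $\lambda_1^{-1}(I_l)$ is a union of tubes $U_{l,1},\dots,U_{l,k/2}$. Two slabs are disjoint if their indices differ by at least $2$. So, by (T2), the $k$ sets $\bigcup_{l\text{ odd}}U_{l,i}$ and $\bigcup_{l\text{ even}}U_{l,i}$, $i\le k/2$, are tubes, and they cover $A$.
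\end{proof}

For $A=F$, we denote these tubes by $U_1,\dots,U_k$ and their functions by $t=(t_1,\dots,t_k)$. We also fix a continuous partition of unity $\phi=(\phi_1,\dots,\phi_k)$ with $\phi_i=0$ outside $U_i$.

\begin{lemma}[Lists]\label{lem:list}
Suppose that an adaptive measurement map of length $n$ on $F$ has only small fibers. Then for every integer $G\ge1$ there is a continuous map $H\colon F\to\R^{k+G-1}$ such that each fiber of $H$ is a union of at most $\lceil k/G\rceil$ small sets.
\end{lemma}

\begin{proof}
Split $\{1,\dots,k\}$ into $G$ groups of size at most $\lceil k/G\rceil$, some possibly empty. Let $\psi_g$ be the sum of the $\phi_i$ in group $g$, and put $H=(t,\psi_1,\dots,\psi_{G-1})$. On a fiber of $H$, all $t_i$ and all $\psi_1,\dots,\psi_G$ are constant, and some $\psi_g$ is positive. So the fiber is covered by the tubes of group $g$, and it meets each of them in a small set.
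\end{proof}

\begin{remark}
For $G=k$, the map $H\colon F\to\R^{2^n-1}$ has small fibers. Let $F$ be a sphere and let $\mathcal O$ consist of the open sets without antipodal pairs. The fibers of $N$ are compact, so they are small if $N$ distinguishes antipodes. The classical Borsuk-Ulam theorem, applied to $H$, then gives \cite[Thm.~1]{U}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an algorithm with $n$ measurements and error less than $\eps$. We apply Section~\ref{sec:tubes} with $F=B$, where $\mathcal O$ consists of the intersections of $B$ with open balls of radius $\eps$. All fibers of $N$ are small, and we have to bound $\eps$ from below.

\subsection{Parts (a) and (b): dimension}

Here $\dim$ is the covering dimension. We use Hurewicz's theorem \cite[Thm.~VI.7]{HW}: if $\pi\colon Z\to Z'$ is a continuous map between compact metric spaces, then $\dim Z\le\dim Z'+\sup_y\dim\pi^{-1}(y)$.

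\begin{lemma}\label{lem:width}
Let $g\colon B\to Z$ be a continuous map to a compact metric space with $\dim Z\le m-1$. If each fiber of $g$ is covered by at most $L$ open balls of radius $r$, then $Lr\ge1$.
\end{lemma}

\begin{proof}
Two intersecting balls of radii $r_1$ and $r_2$ lie in a ball of radius $r_1+r_2$, centered on the segment between their centers. Hence every connected component of a union of $L$ balls of radius $r$ lies in a ball of radius $Lr$.

By compactness, the balls that cover $g^{-1}(z)$ also cover the preimage of a neighborhood of $z$. Refine these neighborhoods to a finite open cover of $Z$ in which each point lies in at most $m$ sets. Pull this cover back to $B$, and split each set according to the components of its union of balls. We obtain a finite open cover of $B$, again of multiplicity at most $m$, by sets contained in balls of radius $Lr$ with centers $c_\beta$.

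With a subordinate partition of unity $(p_\beta)$, put $q=\sum_\beta p_\beta c_\beta$. Then $\|q(x)-x\|\le Lr$ on $B$. The image of $q$ lies in finitely many convex hulls of at most $m$ points, so it has empty interior. Suppose $Lr<1$. For $\|z\|\le1-Lr$, the map $x\mapsto z+x-q(x)$ sends $B$ to $B$, and Brouwer's theorem gives $x$ with $q(x)=z$. So the image of $q$ contains a ball, a contradiction.
\end{proof}

\begin{proof}[Proof of (a)]
Lemma~\ref{lem:list} with $G=j$ gives a map $H\colon B\to\R^{m-1}$. Lemma~\ref{lem:width} with $Z=H(B)$ yields $\lceil k/j\rceil\,\eps\ge1$.
\end{proof}

For (b), we spend the $j-1$ spare dimensions more carefully. Half of them record the large weights $\phi_i(x)$. If there are none, then many candidates are close to $x$, and such a cluster is detected by the leading eigenvectors of the distance matrix of the list.

\begin{proof}[Proof of (b)]
We may assume $\eps\le1/3$. Write $|\cdot|$ for the Euclidean norm on $\R^k$.

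\emph{Candidates.} For $i\le k$ and $y\in\R$, choose the center of an open $\eps$-ball that contains $U_i\cap t_i^{-1}(y)$, with center $0$ if this set is empty. The center has norm at most $4/3$, and by compactness it also serves for all values near $y$. Since the norm is convex, a partition of unity on $\R$ gives continuous maps $c_i\colon\R\to\R^m$ with $\|c_i\|\le4/3$ and
\begin{equation}\label{eq:cand}
\|x-c_i(t_i(x))\|<\eps\qquad\text{for all }x\in U_i.
\end{equation}

\emph{The map.} For $y\in\R^k$, let $M(y)$ be the symmetric $k\times k$ matrix with entries
\[
M(y)_{il}\;=\;\|c_i(y_i)-c_l(y_l)\|-\tfrac43\;\in\;[-\tfrac43,\tfrac43].
\]
Its squared eigenvalues sum to at most $(4k/3)^2$. So fewer than $j/2$ of the eigenvalues exceed $\tau=\frac{4k}{3}\sqrt{2/j}$ in absolute value. Let $P(y)$ be the matrix obtained by applying the function $\lambda\mapsto(|\lambda|-\tau)_+$ to $M(y)$. It is continuous in $y$ and has rank less than $j/2$. The vector $\psi(x)$ with entries $(\phi_i(x)-2/j)_+$ has fewer than $j/2$ nonzero entries. Define
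\[
g(x)=\bigl(t(x),\ \psi(x),\ P(t(x))\,\phi(x)\bigr),\qquad Z=g(B).
\]
For a fixed first component, the other two range in a finite union of linear spaces of dimension at most $j-1$. By Hurewicz's theorem, $\dim Z\le k+j-1=m-1$.

\emph{Its fibers.} Fix $x\in B$ and let $g(x')=g(x)$. Put $y=t(x)$, $p=\phi(x)$, $p'=\phi(x')$, and abbreviate $c_i=c_i(y_i)$ and $M=M(y)$. If $\psi_i(x)>0$ for some $i$, then $x'\in U_i$, and $\|x'-c_i\|<\eps$ by \eqref{eq:cand}.

Otherwise, $p$ and $p'$ are probability vectors with entries at most $2/j$. Hence $|p|^2\le2/j$ and $|p'-p|^2\le4/j$. Since $P(y)(p'-p)=0$, the vector $p'-p$ lies in the span of the eigenvectors of $M$ with eigenvalues in $[-\tau,\tau]$. As its entries sum to zero,
\[
\sum_{i,l}p_i(p'_l-p_l)\|c_i-c_l\|\;=\;\langle p,M(p'-p)\rangle\;\le\;\tau\sqrt{2/j}\sqrt{4/j}\;=\;\frac{16k}{3j^{3/2}}.
\]
By \eqref{eq:cand}, we have $\|c_i-c_l\|<2\eps$ whenever $p_ip_l>0$, and $\|x'-\sum_lp'_lc_l\|<\eps$. Therefore
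\[
\Bigl\|x'-\sum_ip_ic_i\Bigr\|\;<\;\eps+\sum_{i,l}p_ip'_l\|c_i-c_l\|\;\le\;3\eps+\frac{16k}{3j^{3/2}}\;=:\;r.
\]
In both cases the center does not depend on $x'$, so each fiber lies in one open ball of radius $r$. Lemma~\ref{lem:width} gives $r\ge1$, and hence $\eps\ge\frac13-\frac{16}{9}k\,j^{-3/2}$.
\end{proof}

\subsection{Parts (c) and (d): a binary tree in a fiber}

Let $T$ be the set of words of length $1,\dots,s$ in the letters $+$ and $-$. Together with the empty word, they form a rooted binary tree whose \emph{leaves} are the words of length $s$. We write $\bar w$ for $w$ with its last letter changed, and $v\prec w$ if $v\in T$ is a proper initial segment of $w$. Let $\mathbb S$ be the unit sphere of $\|\cdot\|$.

\begin{lemma}\label{lem:tree}
Let $k+s\le m$ and $\rho>0$. Let $H\colon\R^m\to\R^k$ be continuous, and let $u\mapsto f_u$ be a continuous map from $\mathbb S$ to the linear functionals on $\R^m$. Then there are $u_w\in\mathbb S$, $w\in T$, with
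\[
u_{\bar w}=-u_w,\qquad f_{u_v}(u_w)=0\quad\text{for }v\prec w,
\]
such that $H$ takes the same value at $x_\sigma=\rho\sum_{w\preceq\sigma}u_w$ for all $2^s$ leaves $\sigma$.
\end{lemma}

\begin{proof}
We use the following form of the Borsuk-Ulam theorem \cite[Thm.~2.1]{Kl}. Let a finite group act smoothly and freely on a closed connected manifold $\mathcal M$, and orthogonally on a Euclidean space $\mathcal V$ of the same dimension. Suppose that some smooth equivariant map $\mathcal M\to\mathcal V$ has $0$ as a regular value and exactly one orbit of zeros. Then every continuous equivariant map $\mathcal M\to\mathcal V$ has a zero.

Take
\[
\mathcal M=\{u\in\mathbb S^T:u_{\bar w}=-u_w\},\qquad
\mathcal V=\{z\in(\R^{m-1})^T:z_{\bar w}=-z_w\}.
\]
Radial projection identifies $\mathcal M$ with a product of $2^s-1$ Euclidean spheres. The automorphism group of the rooted tree has order $2^{2^s-1}$ and acts on both spaces by permuting the indices. A nontrivial automorphism exchanges some $w$ and $\bar w$, so the action on $\mathcal M$ is free. Deleting the last coordinate of each $u_w$ defines an equivariant map with $2^{2^s-1}$ zeros, all regular. They form one orbit, so the theorem applies.

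For $u\in\mathcal M$ and $w\in T$, let $H_w$ be the mean of $H(x_\sigma)$ over the leaves $\sigma\succeq w$. Put
\[
z_w=\bigl(H_w-H_{\bar w},\ (f_{u_v}(u_w))_{v\prec w},\ 0,\dots,0\bigr)\in\R^{m-1},
\]
where the $v$ are ordered by length. There is enough room since $k+s-1\le m-1$. Then $z_{\bar w}=-z_w$, and $u\mapsto z$ is continuous and equivariant. At a zero, the required linear relations hold and $H_w=H_{\bar w}$ for all $w$. As $H_w$ is the mean of $H_{w+}$ and $H_{w-}$, all $H_w$ coincide.
\end{proof}

In the next two proofs, $H$ is the map of Lemma~\ref{lem:list} with $G=1$, extended continuously to $\R^m$. The points of $F$ in one fiber of $H$ are covered by $k$ open balls of radius $\eps$.

\begin{proof}[Proof of (c)]
Let $0<\eta<1$. There is a continuous odd map $u\mapsto f_u$ with $\|f_u\|\le1$ and $f_u(u)\ge1-\eta$ on $\mathbb S$: glue norming functionals by a partition of unity and take the odd part. Apply Lemma~\ref{lem:tree} with $s=n\le j$ and $\rho=1/n$. All $x_\sigma$ lie in $B$. Since $2^n>k$, there are leaves $\sigma\neq\sigma'$ with $x_\sigma,x_{\sigma'}$ in the same $\eps$-ball.

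Let $w$ be the word with $w\preceq\sigma$ and $\bar w\preceq\sigma'$. The functional $f_{u_w}=-f_{u_{\bar w}}$ vanishes on all later summands of both $x_\sigma$ and $x_{\sigma'}$, and the earlier summands agree. Hence
\[
2\eps\;>\;f_{u_w}(x_\sigma-x_{\sigma'})\;=\;\tfrac2n\,f_{u_w}(u_w)\;\ge\;\tfrac2n(1-\eta).
\]
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of (d)]
Here we take $F=\mathbb S$, and we may assume $\eps<1$. Apply Lemma~\ref{lem:tree} with $s=j$, $\rho=j^{-1/2}$ and $f_u=\langle u,\cdot\rangle$. The $j$ summands $u_w$ of each $x_\sigma$ are orthonormal, so $x_\sigma\in\mathbb S$.

Choose the leaf $\sigma$ uniformly at random and fix a unit vector $a$. Put $\xi_l=\langle u_w,a\rangle$, where $w\preceq\sigma$ has length $l$. Given the first $l-1$ letters of $\sigma$, the number $|\xi_l|$ is determined and $\xi_l$ is symmetric. From $\cosh\xi\le e^{\xi^2/2}$ we get, by conditioning successively,
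\[
\mathbb E\exp\Bigl(\theta\sum_l\xi_l-\frac{\theta^2}2\sum_l\xi_l^2\Bigr)\le1\qquad\text{for all }\theta>0.
\]
Bessel's inequality gives $\sum_l\xi_l^2\le1$. So Markov's inequality with $\theta=b\sqrt j$ yields
\[
\mathbb P\bigl(\langle x_\sigma,a\rangle\ge b\bigr)\le e^{-jb^2/2}\qquad\text{for all }b>0.
\]
If a unit vector $x$ satisfies $\|x-c\|<\eps$, then $c\neq0$ and
\[
\langle x,c\rangle\;>\;\tfrac12\bigl(1-\eps^2+\|c\|^2\bigr)\;\ge\;\sqrt{1-\eps^2}\,\|c\|.
\]
Thus an open $\eps$-ball contains $x_\sigma$ with probability at most $e^{-j(1-\eps^2)/2}$. Since $k$ such balls contain all $x_\sigma$, we obtain $j(1-\eps^2)\le2\ln k$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $|\cdot|$ for the Euclidean norm. Let $|u|\le1=|a|$, $0<b\le1/2$ and $\gamma\ge0$. Then
\begin{equation}\label{eq:cap}
\langle u,a\rangle\ge b|u|-\gamma\quad\Longrightarrow\quad|u-ba|^2\le1-b^2+\gamma,
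\end{equation}
because $r^2-2b^2r+b^2$ attains its maximum on $[0,1]$ at $r=1$.

(i) Let $a_0,\dots,a_m$ be the vertices of a regular simplex inscribed in the Euclidean unit sphere. Its inradius is $1/m$, so $\max_i\langle x,a_i\rangle\ge|x|/m$. We find a maximizing index by bisection. Split the remaining indices into halves $I$ and $I'$, measure $\max_{i\in I}\langle x,a_i\rangle-\max_{i\in I'}\langle x,a_i\rangle$, and continue according to the sign. As $m+1\le2^n$, this takes at most $n$ steps. For $x\ne0$, the resulting index has $\langle x,a_i\rangle>0$, so $-x$ leads to a different one. The error bound for the output $a_i/m$ follows from \eqref{eq:cap}.

(ii) Write $x=(w,u)\in\R^{k-2j}\times(\R^3)^j$. Let $a_1,\dots,a_{4j}$ be the unit vertices of one regular tetrahedron in each factor $\R^3$. Then $\max_i\langle u,a_i\rangle\ge b|u|$ with $b=1/(3\sqrt j)$. Put
\[
\mu_i=\max\{\langle u,a_{2i-1}\rangle,\langle u,a_{2i}\rangle\},\qquad
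\Psi(x)=(w,\mu_1-\mu_{2j},\dots,\mu_{2j-1}-\mu_{2j})\in\R^{k-1}.
\]
Let $\delta>0$. By \cite[Sec.~2]{KNU}, the compact set $\Psi(B)$ is covered by $k$ closed sets, each a finite disjoint union of closed cells of diameter at most $\delta$. Bisection with distance functions finds one of the $k$ sets containing $\Psi(x)$ with $n-1$ measurements.

Each cell $Q$ determines $w$ up to $\delta$, and it determines an index $i$ with $\mu_i\ge\max_l\mu_l-2\delta$ on $\Psi^{-1}(Q)$. For the cells $Q$ of the set just found, let the last measurement on $\Psi^{-1}(Q)$ be $\langle u,a_{2i-1}-a_{2i}\rangle+C_Q$. Choose the constants $C_Q$ so that the ranges are disjoint, and extend by Tietze's theorem. The result reveals $Q$ and a vertex $a$ with $\langle u,a\rangle=\mu_i\ge b|u|-2\delta$. By \eqref{eq:cap}, the squared error is at most $\delta^2+1-b^2+2\delta$. Let $\delta\to0$.
\end{proof}

\begin{remark}[What remains open]\label{rem:open}
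We have not determined the order of $e_n(B)$ for $m=2^{n-1}+1$. Theorem~\ref{thm:main} gives $2^{1-n}$, and we do not know whether a positive constant is a lower bound. For Euclidean balls, this is the question whether the factor $\ln k$ in (d) is needed. We also do not know whether the constant $1/3$ in (b) can be replaced by $1$.
\end{remark}

\section{Linear operators between Banach spaces}\label{sec:banach}

Let $S\colon X\to Y$ be a bounded linear operator between Banach spaces and let $F\subseteq X$ be bounded. As in \cite[Sec.~4]{U}, $e_n^{\rm cont}(S,F)$ is the minimal worst-case error for approximating $Sf$, $f\in F$, from $n$ adaptive continuous measurements. The Bernstein number $b_{m-1}(S,F)$ is the supremum of all $r$ such that $F$ contains a translate of $\{h\in E:\|Sh\|\le r\}$ for some $m$-dimensional subspace $E$ on which $S$ is injective. The bound $e_n^{\rm cont}(S,F)\ge b_{2k-1}(S,F)$ is \cite[Thm.~7]{U}. At the cost of a constant, the index can be lowered to $(1+o(1))k$.

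\begin{theorem}\label{thm:banach}
Let $j\ge1$, and let $\theta$ be any of the lower bounds for $e_n(B)$ that Theorem~\ref{thm:main}(a)--(c) provides for $m=k+j$. Then
\[
e_n^{\rm cont}(S,F)\;\ge\;\tfrac\theta2\,b_{k+j-1}(S,F).
\]
If $Y$ is a Hilbert space, the factor $\frac12$ can be dropped, and the bound from (d) may be used as well.
\end{theorem}

\begin{proof}
Restrict an algorithm to a translated ball as in the definition of $b_{m-1}$. Its image under $S$ is a ball of radius $r$ in an $m$-dimensional affine subspace of $Y$. To apply Theorem~\ref{thm:main}, we need outputs in this subspace. Replace each output by $Sf$ for some $f$ in the ball that has the observed measurements; this at most doubles the error. If $Y$ is a Hilbert space, project orthogonally instead.
\end{proof}

Let $e_l^{\rm non}(S)$ be the minimal error on the unit ball $B_X$ with $l$ nonadaptive continuous measurements and arbitrary reconstruction. It is asked in \cite[Rem.~9]{U} whether $e_n^{\rm cont}(S,B_X)\ge c\,e^{\rm non}_{2^n-1}(S)$ holds in all Banach spaces. For compact operators, it does, with $c=1$. We leave the non-compact case open.

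\begin{theorem}\label{thm:non}
For every compact operator $S$ between Banach spaces and every $n\ge1$,
\[
e^{\rm non}_{2^n-1}(S)\;\le\;e_n^{\rm cont}(S,B_X)\;\le\;e^{\rm non}_{2^{n-1}}(S).
\]
For $n\ge2$, neither index can be improved.
\end{theorem}

\begin{proof}
Let $\eta>0$, and choose $f_1,\dots,f_p\in B_X$ whose images form an $\eta$-net of $S(B_X)$. Let $K$ be their convex hull. The convex combination of the $f_i$ with weights proportional to $(2\eta-\|Sf-Sf_i\|)_+$ defines a continuous map $P\colon B_X\to K$ with $\|Sf-SPf\|\le2\eta$. Algorithms on $B_X$ restrict to $K$. Algorithms on $K$ can be composed with $P$, which adds at most $2\eta$ to the error. So it suffices to prove both inequalities on the compact set $K$. Let $\mathcal O$ consist of the preimages under $S|_K$ of the open $\eps$-balls of $Y$.

If an adaptive algorithm has error less than $\eps$, then Lemma~\ref{lem:list} with $G=k$ gives a continuous map $K\to\R^{2^n-1}$ with small fibers. This is a nonadaptive algorithm with error at most $\eps$.

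Conversely, let a continuous $H\colon K\to\R^k$ allow error less than $\eps$. By compactness, there is $\delta>0$ such that the preimage of every $\delta$-ball is small. By \cite[Thm.~1]{KNU}, $n$ adaptive measurements determine $H(f)$ up to $\delta$, and hence $Sf$ up to $\eps$.

For sharpness, let $S$ be the identity of the Euclidean space $\R^m$. If $m=2^n-1$, then $e^{\rm non}_{2^n-2}(S)=1>e_n(B)$ by the Borsuk-Ulam theorem and Proposition~\ref{prop:upper}(i). If $m=k+1$, then $e^{\rm non}_{k+1}(S)=0<e_n(B)$ by Theorem~\ref{thm:main}(a).
\end{proof}

Between Hilbert spaces, $b_l(S,B_X)=e_l^{\rm non}(S)$ is the singular value $\sigma_{l+1}$. The last two theorems therefore combine as follows.

\begin{corollary}\label{cor:hilbert}
Let $S$ be a compact operator between Hilbert spaces with singular values $\sigma_1\ge\sigma_2\ge\dots$. Then, for all $j\ge\max\{1,2\ln k\}$,
\[
\sqrt{1-\frac{2\ln k}{j}}\;\sigma_{k+j}\;\le\;e_n^{\rm cont}(S,B_X)\;\le\;\sigma_{k+1}.
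\]
\end{corollary}

For example, if $\sigma_i\sim i^{-\alpha}$, the choice $j=n^2$ gives $e_n^{\rm cont}(S,B_X)\sim2^{-\alpha(n-1)}$, including the constant. In \cite[Cor.~8]{U}, the index was only located between $2^{n-2}$ and $2^n-1$.

\section{Where the ideas come from}\label{sec:origin}

The induction with odd and even slabs in Proposition~\ref{prop:tubes} is the one of \cite{U}, with tubes in place of split sets. A similar multiplication of covers bounds the Urysohn width of fibers in \cite{Gr88}; see \cite{BB}. The step that gains the factor two is to keep the last measurement as a function and to read the $k$ functions as a list.

Lemma~\ref{lem:width} is a variant of the classical lower bound for the Aleksandrov width of a ball. Thresholding coordinates is familiar from the computation of such widths \cite{St}, and the treatment of the distance matrix is modeled on the low-rank approximation of Frieze and Kannan \cite{FK}.

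The Borsuk-Ulam theorem for the binary tree behind Lemma~\ref{lem:tree} is due to Gromov \cite{Gr03}; see also \cite{Me,Kl}. There it produces convex partitions, whereas we use it to produce a martingale with orthogonal steps, to which the Azuma-Hoeffding argument applies. The closest earlier result on covering numbers of fibers is the waist inequality of Huo, Ouyang, Shi and Tsukamoto \cite{HOST}, which allows much more general domains. Its Euclidean form only concerns covering sets whose diameter is below the radius of the ball, so it would not give more than $1/2$ in Theorem~\ref{thm:main}(d).

Proposition~\ref{prop:upper} combines the standard covering of a sphere by the facets of a simplex with the bisection and the last measurement of \cite{KNU}.

\end{document}
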